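\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,itemsep=\smallskipamount}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\CI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathfrak R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
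\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}

\title[The Frobenius map and the trace map]{The Frobenius map and the trace map for modular representations of reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauer showed that a class in the cocenter of a finite group algebra in characteristic $\ell$ has trace zero exactly when it is killed by an iterate of the $\ell$-th power map. We prove the same statement for the Hecke algebra of every connected reductive $p$-adic group, with $\ell\ne p$. One iterate suffices at all levels, and we find the smallest one for unramified groups and for inner forms of $\GL_n$.

We prove that the trace map is injective if and only if $\ell$ is banal. He proved this for split groups and raised the general case as a question.

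For every $\ell\ne p$, we show that after perfection the trace map is an isomorphism onto the forms that are regular in algebraic families. If $\ell$ is prime to the order of the Weyl group, these forms are exactly the traces. We also determine the kernel on the whole cocenter of every affine Hecke algebra in positive characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The power map for finite groups}
Let $k$ be an algebraically closed field of characteristic $\ell>0$, and let $\Gamma$ be a finite group. Raising to the $\ell$-th power defines an additive map $\vp$ on the cocenter $k[\Gamma]/[k[\Gamma],k[\Gamma]]$. We call it the \emph{Frobenius map}. Brauer \cite{Br} counted the irreducible modular representations by observing that a class has trace zero on all of them exactly when an iterate of $\vp$ kills it. If $\ell^a$ is the largest order of an $\ell$-element of $\Gamma$, then
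\[
 \ker\Tr=\ker\vp^{a},
\]
and no smaller iterate will do. In particular, the trace map is injective if and only if $a=0$. It is always surjective.

\subsection{The trace map for $p$-adic groups}
Let $G$ be a connected reductive $p$-adic group, with relative Weyl group $W_0$, and suppose that $\ell\ne p$. Let $H$ be its Hecke algebra over $k$ and $\bar H=H/[H,H]$. Characters of finite-length smooth representations define the trace map $\Tr:\bar H\to\cR_k(G)^*$.

With complex coefficients, the trace map is injective by Kazhdan \cite{Kaz}, and Bernstein--Deligne--Kazhdan \cite{BDK} determined its image. Ciubotaru--He \cite{CH} studied the image in characteristic $\ell$ when $\ell\nmid|W_0|$.

The closest earlier work on the kernel is that of He \cite{He}. On each Newton component, \cite[Theorem~2.1]{He} describes the kernel as the inverse image of a sum of kernels for finite-dimensional algebras, which are attached to central quotients of Levi subgroups. For split $G$, He deduces that the trace map is injective if and only if $\ell$ is \emph{banal}, that is, prime to the pro-order of every compact open subgroup \cite[Theorem~4.4]{He}. The question for arbitrary $G$ is posed at the end of \cite[\S4.3]{He}.

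\subsection{Main results on the kernel}
Our first theorem gives the whole kernel by a single equation. Let $\ell^{a(G)}$ be the largest order of an $\ell$-element of $G$. Thus $\ell$ is banal exactly when $a(G)=0$. Let $\ell^{b(G)}$ be the largest order of an $\ell$-element in the central quotients $Q_M$ of the Levi subgroups, defined in \S\ref{ss:hecke}.

\begin{theoremintro}[Theorem~\ref{thm:kernel}, Propositions~\ref{prop:unram} and~\ref{prop:inner}]\label{A}
For every $G$ and every $\ell\ne p$, there is an integer $n\ge0$ such that
\[
 \ker\Tr=\{\bar h:\ h\in H,\ h^{\ell^n}\in[H,H]\}.
\]
The smallest such integer $n(G)$ satisfies $a(G)\le n(G)\le b(G)$. If $G$ is unramified (for instance, split) or an inner form of a general linear group, then $n(G)=a(G)$.
\end{theoremintro}

Our second theorem answers He's question.

\begin{theoremintro}[Theorem~\ref{thm:banal}]\label{B}
For every connected reductive $p$-adic group, the trace map is injective if and only if $\ell$ is banal.
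\end{theoremintro}

For a non-split group, $Q_M$ can have $\ell$-torsion even when $\ell$ is banal. The finite-dimensional kernels used in \cite{He} are then nonzero. We overcome this by constructing units in the Bernstein center that move a class in the kernel to a Newton component where this torsion does not occur.

\subsection{The image of the trace map}
We call a linear form \emph{regular} if it has finite level and is a regular function on every algebraic family of modules at that level (Definition~\ref{def:regular}). Every trace is regular. For a form $\Theta$, let $\Theta^{[n]}$ be the form with value $\Theta(\pi)^{\ell^n}$ on each representation $\pi$.

\begin{theoremintro}[Theorem~\ref{thm:image}]\label{C}
Let $\Theta\in\cR_k(G)^*$ be regular.
\begin{enumerate}
\item For every $\ell\ne p$, some $\Theta^{[n]}$ is a trace.
\item If $\ell\nmid|W_0|$, then $\Theta$ itself is a trace.
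\end{enumerate}
\end{theoremintro}

By Theorems~\ref{A} and~\ref{C}, the trace map from $\bar H$ to the regular forms always becomes bijective after passing to the direct limit along the Frobenius maps. For banal $\ell$, it is already bijective.

Regular forms are good in the sense of \cite[Definition~1.2]{He}, but the converse fails. In \S\ref{ss:division} we give a good form which is not a trace, with $W_0$ trivial and $\ell$ banal. So surjectivity onto the good forms, as stated in \cite[Theorem~1.4]{He} following \cite{CH}, needs a correction. Part (2) supplies it, and its proof follows the strategy of \cite{BDK,CH}.

\subsection{Affine Hecke algebras}
The algebraic parts of our argument apply to all algebras that are finite over a finitely generated center. Affine Hecke algebras are of this kind \cite[Theorem~2 and \S1.6]{Vig06}. For them, \cite[Theorem~3.2]{He} determines the kernel on the compact cocenter. In positive characteristic we obtain it on the whole cocenter.

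\begin{theoremintro}[Theorems~\ref{thm:alg-kernel} and~\ref{thm:alg-image}]\label{D}
For an affine Hecke algebra over $k$ with arbitrary compatible nonzero parameters, $\ker\Tr=\ker\vp^n$ for all large $n$. Every regular form $\Theta$ has a power $\Theta^{[n]}$ which is a trace.
\end{theoremintro}

An example in \S\ref{ss:D9} shows that the power in the last assertion cannot be dropped. We leave two points open. We do not determine $n(G)$ for non-banal $\ell$ outside the cases listed in Theorem~\ref{A}. We also do not decide whether Theorem~\ref{C}(2) holds for $p$-adic groups when $\ell$ divides $|W_0|$.

\section{Preliminaries}

Throughout, $k$ is algebraically closed of characteristic $\ell>0$.

\subsection{The Frobenius map}
For a $k$-algebra $A$, put $\bar A=A/[A,A]$. The map $a\mapsto a^\ell$ induces an additive map $\vp:\bar A\to\bar A$ \cite{Br}. It satisfies $\vp(zx)=z^\ell\vp(x)$ when $z$ is a scalar or a central element.

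For unital $A$, write $\cR_k(A)$ for the Grothendieck group of finite-dimensional modules, tensored with $k$. For $\Theta\in\cR_k(A)^*$, define $\Theta^{[n]}$ by $\Theta^{[n]}(V)=\Theta(V)^{\ell^n}$ for modules $V$. The map $\Theta\mapsto\Theta^{[n]}$ is additive and injective, and
\begin{equation}\label{eq:frob}
 \Tr(\vp^nx)=\Tr(x)^{[n]}\qquad(x\in\bar A).
\end{equation}

We say that $A$ is of \emph{finite type} if it is unital and is a finite module over a finitely generated central subalgebra. Its center is then finitely generated, its simple modules are finite-dimensional, and its quotients are of finite type.

\subsection{The Hecke algebra of a $p$-adic group}\label{ss:hecke}
Let $F$ be a nonarchimedean local field with uniformizer $\varpi$ and residue field $\FF_q$ of characteristic $p\ne\ell$. Let $G=\G(F)$ with $\G$ connected reductive. Fix a maximal split torus $S$, a minimal parabolic subgroup containing it, and a square root of $q$ in $k$. The Haar measure $\mu$ gives each open compact pro-$p$ subgroup a volume in $p^\ZZ$.

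Put $H=H(G)=C_c^\infty(G,k)$. The letter $K$ denotes an open compact pro-$p$ subgroup, $e_K$ its idempotent, and $H(G,K)=e_KHe_K$. If $X\subset G$ is open and compact with $\mu(X)\in p^\ZZ$, let $[X]\in\bar H$ be the class of $\mu(X)^{-1}\mathbf 1_X$. Thus $[gK]$ is the class of $e_Kge_K$, and
\begin{equation}\label{eq:power}
 \vp[gK]=[g^\ell K]\qquad\text{if $g$ normalizes $K$.}
\end{equation}
Since $G$ is unimodular, $\varepsilon(\bar f)=f(1)$ is a well-defined linear form on $\bar H$.

Let $\cR_k(G)$ be the Grothendieck group of finite-length smooth representations, tensored with $k$. Irreducible representations are admissible. The map $\pi\mapsto\pi^K$ is a bijection from those with $\pi^K\ne0$ to the simple $H(G,K)$-modules \cite[Theorem~3.2 and Proposition~4.10]{HV}. Write $i_P$ and $r_P$ for normalized parabolic induction and restriction. For a standard parabolic subgroup with Levi factor $M$, we also write $i_M$ and $r_M$.

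\begin{theorem}[{\cite[Theorem~1.1 and Corollary~1.3]{DHKM}}]\label{thm:dhkm}
The algebras $H(G,K)$ are of finite type. If $P$ and $\bar P$ are opposite, then $r_{\bar P}$ is right adjoint to $i_P$.
\end{theorem}

The functors $r_P$ and $i_{\bar P}$ therefore preserve finitely generated projective representations. Through the Hattori--Stallings trace they induce maps $\bar r_M:\bar H\to\bar H(M)$ and $\bar i_M:\bar H(M)\to\bar H$, with
\begin{equation}\label{eq:adj}
 \Tr^M(\bar r_Mh)=\Tr^G(h)\circ i_M,\qquad \Tr^G(\bar i_Mx)=\Tr^M(x)\circ r_M;
\end{equation}
see \cite[\S1.2]{He}. We also use the geometric lemma of \cite{BZ}, which is valid over $k$ \cite[Chapter~II, \S2]{Vig96}.

Put $V=X_*(S)\otimes\QQ$, with dominant cone $V_+$ and a $W_0$-invariant inner product. For a Levi subgroup $M\supset S$, let $A_M$ be the maximal split torus in its center. Let $\pr_M$ be the orthogonal projection of $V$ onto $V_{M,c}=X_*(A_M)\otimes\QQ$. Vectors in $V_{G,c}$ are called \emph{central}.

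Define $\lambda_M:M\to V_{M,c}$ by $\langle\xi,\lambda_M(m)\rangle=\operatorname{val}\xi(m)$ for rational characters $\xi$ of $M$. Let $M^0$ be its kernel and $\Lambda_M$ its image. For $L\subset M$ we have $\lambda_M|_L=\pr_M\circ\lambda_L$. As in \cite[\S1.5]{He}, put
\[
 Z_M=\{y(\varpi):y\in X_*(A_M)\},\qquad Q_M=M/Z_M.
\]
Then $\lambda_M$ embeds $Z_M$ in $\Lambda_M$ with finite index. A finite subgroup of $Q_M$ is conjugate into the image of the normalizer of a standard parahoric subgroup. These finitely many images are compact and have open pro-$p$ subgroups. So the integers $a(G)$ and $b(G)$ of the introduction are finite.

The unramified characters of $M$ form the torus $\Psi(M)=\Hom(\Lambda_M,k^\times)$. The algebra $H$ is graded by $\Lambda_G$ through $\lambda_G$. Twisting by $\chi\in\Psi(G)$ multiplies the trace of an element of degree $v$ by $\chi(v)$. Hence $\ker\Tr$ is a graded subspace of $\bar H$.

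\subsection{Newton decomposition}
For $v\in V_+$, let $P_v=M_vN_v$ be the standard parabolic subgroup defined by $v$, with modulus character $\delta_v$. Let $\CI_n$ be the $n$-th congruence subgroup of a fixed Iwahori subgroup, and let $\bar H_n$ be the image of $H(G,\CI_n)$ in $\bar H$. The following results of He are recalled in \cite[\S\S1.3--1.5]{He}.

\begin{theorem}[{\cite{HeI}, \cite[Theorems~A(1), A(2) and~B]{HeII}}]\label{thm:newton}
The group $G$ is a disjoint union of open conjugation-invariant subsets $G(v)$, $v\in V_+$. Let $\bar H(G;v)$ be the image in $\bar H$ of the functions supported on $G(v)$.
\begin{enumerate}
\item We have $\bar H=\bigoplus_v\bar H(G;v)$. Each $\bar H_n$ is the direct sum of the spaces $\bar H_n\cap\bar H(G;v)$, and these are finite-dimensional.
\item For central $v$, the set $G(v)$ consists of the elements $g$ that are compact modulo the center and satisfy $\lambda_G(g)=v$. The space $\bar H(G;v)$ is spanned by the classes $[gK]$ with $g\in G(v)$ normalizing $K$.
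\item For every $v$ there is a surjection $\bar i_v:\bar H(M_v;v)\to\bar H(G;v)$ such that $\Tr^G(\bar i_vx)=\Tr^{M_v}(x)\circ r_{M_v}$. On the classes in \textup{(2)} for $M=M_v$, it is given by
\[
 \bar i_v[mK_M]=\delta_v(m)^{-1/2}\,[mK_MK]
\]
for all sufficiently small $K\subset G$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:commute}
For every $v\in V_+$, we have $\vp\circ\bar i_v=\bar i_{\ell v}\circ\vp$.
\end{lemma}

\begin{proof}
Put $M=M_v=M_{\ell v}$, and let $N^+=N_v$ and $N^-$ be opposite. Consider a class $[mK_M]$ as above. Some power of $m$ is a compact element times an element of $Z_M$ whose degree is a positive multiple of $v$. So $m$ contracts $N^+$ and $m^{-1}$ contracts $N^-$.

We choose a subgroup adapted to $m$, as in \cite{Del}. Take a small $K_0$ that has an Iwahori decomposition for $N^+MN^-$ and satisfies $K_0\cap M\subset K_M$. After intersecting its finitely many $K_M$-conjugates, we may assume that $K_M$ normalizes it. The group $K=\bigcap_{j=0}^rm^jK_0m^{-j}$ has the same properties. For large $r$, the groups $K^\pm=K\cap N^\pm$ satisfy
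\[
 mK^+m^{-1}\subset K^+,\qquad m^{-1}K^-m\subset K^-.
\]
So $J=K_MK=K^+K_MK^-$ is a pro-$p$ group, and for $j\ge1$,
\[
 e_Jme_Jm^je_J=e_Jm\,e_{K^+}e_{K_M}e_{K^-}\,m^je_J=e_Jm^{j+1}e_J.
\]
Hence $\vp[mJ]=[m^\ell J]$. If $K_0$ is small enough, Theorem~\ref{thm:newton}(3) applies with this $K$ to both $m$ and $m^\ell$. The lemma now follows from \eqref{eq:power}.
\end{proof}

\section{The kernel of the trace map}

\subsection{Algebras of finite type}
We first extend Brauer's observation to algebras of finite type. The passage from closed points to a generic point in the proof is modeled on the Nullstellensatz with nilpotents of Eisenbud--Hochster \cite{EH}.

\begin{theorem}\label{thm:alg-kernel}
If $A$ is of finite type, then $\ker\Tr_A=\ker\vp^n$ for all large $n$.
\end{theorem}

\begin{proof}
Let $C$ be the center of $A$. The spaces $\ker\vp^n$ form an increasing chain of submodules of the finite $C$-module $\bar A$. They lie in $\ker\Tr_A$ by \eqref{eq:frob}. So it suffices to show that each $x\in\ker\Tr_A$ is killed by some iterate of $\vp$. We may replace $x$ by an iterate at any point.

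Suppose that $d$ elements generate $A$ as a $C$-module. For a maximal ideal $\fm\subset C$, the algebra $A/\fm A$ has dimension at most $d$. A matrix of trace zero is a sum of commutators. Hence the image of $x$ in $\overline{A/\fm A}=\bar A/\fm\bar A$ is represented by an element of the radical, whose $d$-th power vanishes. Replacing $x$ by $\vp^rx$ with $\ell^r\ge d$, we may assume that
\begin{equation}\label{eq:allm}
 x\in\fm\bar A\qquad\text{for every maximal ideal }\fm\subset C.
\end{equation}
This property is preserved by $\vp$.

Suppose that no $\vp^nx$ vanishes. If $zy=0$, then $z^\ell\vp(y)=0$. So the supports of the modules $C\vp^nx$ decrease, and we may assume that they all equal one nonempty closed subset of $\Spec C$. Let $\fp$ be a minimal prime of this set.

The module $\bar A/\fp\bar A$ becomes free over $C/\fp$ after inverting a nonzero element. By \eqref{eq:allm} and the Nullstellensatz, the coordinates of $x$ in this free module vanish. So $tx\in\fp\bar A$ for some $t\notin\fp$. Applying $\vp^n$ gives
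\[
 \vp^nx\in\fp^{\ell^n}\bar A_\fp\qquad(n\ge0).
\]
By minimality of $\fp$, each $\vp^nx$ also lies in the submodule $T\subset\bar A_\fp$ of elements killed by a power of $\fp$. This submodule has finite length. Krull's intersection theorem therefore gives $T\cap\fp^j\bar A_\fp=0$ for large $j$. Hence $\vp^nx=0$ in $\bar A_\fp$ for large $n$, contrary to the choice of $\fp$.
\end{proof}

In characteristic $\ell$ this contains the separation theorem \cite[Theorem~2.5]{He}. Indeed, $\vp$ fixes the classes of idempotents, so it is bijective on their span.

By Theorems~\ref{thm:dhkm} and~\ref{thm:alg-kernel} and the fixed-vector correspondence,
\begin{equation}\label{eq:nil}
 \ker\Tr^G=\bigcup_{n\ge0}\ker\vp^n.
\end{equation}
It remains to bound $n$ independently of the level.

\subsection{Separation of Newton components}
The last assertion of the next lemma is \cite[Theorem~D]{HeII}. We need the slightly stronger first assertion in \S\ref{sec:image}.

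\begin{lemma}\label{lem:separate}
Let $h=\sum_v\bar i_vx_v$ with $x_v\in\bar H(M_v;v)$. Suppose that for every proper standard Levi subgroup $M$ and every $\sigma\in\cR_k(M)$, the function
\[
 \chi\longmapsto\Tr(h,i_M(\sigma\otimes\chi))\qquad(\chi\in\Psi(M))
\]
involves only monomials $\chi(u)$ with $u$ central. Then $\Tr^{M_v}(x_v)=0$ for all noncentral $v$. If $\Tr(h)=0$, this holds for all $v$.
\end{lemma}

\begin{proof}
Let $u\in V_+$ and $x\in\bar H(M_u;u)$. Let $Q$ be a parabolic subgroup of $M_u$ with Levi factor $L\supset S$. We claim that for $\psi\in\Psi(L)$ and $\tau\in\cR_k(L)$,
\begin{equation}\label{eq:homog}
 \Tr(x,i_Q(\tau\otimes\psi))=\psi(u)\Tr(x,i_Q\tau),
\end{equation}
and that these traces vanish if $u\notin\Lambda_L$.

We may take $x=[gK]$ as in Theorem~\ref{thm:newton}(2). The element $g$ permutes the summands of $(i_Q\tau)^K$ indexed by $Q\backslash M_u/K$. On a stable summand it acts through the Levi component $l$ of an element of $Q$ conjugate into $gK$. This $l$ is compact modulo the center of $M_u$, so $\lambda_L(l)=\lambda_{M_u}(l)=u$. The claim follows.

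Now discard the terms with $\Tr^{M_v}(x_v)=0$; this does not change $\Tr(h)$. Suppose that a noncentral index remains. Choose one of maximal norm, say $v$, and put $M=M_v$. By the geometric lemma and \eqref{eq:homog},
\[
 \Tr(\bar i_ux_u,i_M(\sigma\otimes\chi))=\Tr\bigl(x_u,r_{M_u}i_M(\sigma\otimes\chi)\bigr)
\]
is a sum over $w\in W_{M_u}\backslash W_0/W_M$ of multiples of $\chi(\pr_M(w^{-1}u))$.

Suppose that $\pr_M(w^{-1}u)=v$. Then $u$ is noncentral, so $|u|\le|v|$, and hence $w^{-1}u=v$. Both $u$ and $v$ are dominant, so $u=v$ and $w\in W_M$. The coefficient of $\chi(v)$ in $\Tr(h,i_M(\sigma\otimes\chi))$ is therefore $\Tr^M(x_v,\sigma)$. By hypothesis it vanishes for all $\sigma$, a contradiction.

Finally, the components with central index have distinct degrees, and $\ker\Tr$ is graded. This gives the last assertion.
\end{proof}

\subsection{A uniform exponent}

\begin{lemma}\label{lem:exponent}
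Let $v$ be central and $n\ge0$. Suppose that whenever $g\in G(v)$ normalizes $K$, the order of $g^{\ell^n}$ modulo $Z_GK$ is prime to $\ell$. Then $\vp^n$ kills $\ker\Tr\cap\bar H(G;v)$.
\end{lemma}

\begin{proof}
Let $x$ lie in this intersection. Write it as a combination of classes $[g_iK_i]$ as in Theorem~\ref{thm:newton}(2), and put $y_i=g_i^{\ell^n}$. By \eqref{eq:nil}, we can choose $t\ge1$ such that $\vp^tx=0$ and such that $\ell^t-1$ is divisible by the order of each $y_i$ modulo $Z_GK_i$. Then $y_i^{\ell^t}\in zy_iK_i$ for some $z\in Z_G$. This $z$ is independent of $i$, because $\lambda_G(z)=(\ell^t-1)\ell^nv$.

Thus $z^{-1}\vp^t$ fixes every $[y_iK_i]$. Write $\vp^nx=\sum_jc_j[y_jK_j]$ using a linearly independent subset of these classes. Then
\[
 0=z^{-1}\vp^{t+n}x=\sum_jc_j^{\ell^t}[y_jK_j],
\]
so all $c_j$ vanish.
\end{proof}

\begin{theorem}\label{thm:kernel}
We have $\ker\Tr^G=\ker\vp^{b(G)}$. The smallest $n$ with $\ker\Tr^G=\ker\vp^n$ is at least $a(G)$.
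\end{theorem}

\begin{proof}
Put $b=b(G)$, and let $h=\sum_v\bar i_vx_v$ have trace zero. By Lemma~\ref{lem:separate}, each $x_v$ has trace zero on $M_v$.

Let $M=M_v$ and $g\in M(v)$. The image of $g$ in $Q_M$ topologically generates a procyclic group. Its Sylow $\ell$-subgroup is finite, because $Q_M$ has an open pro-$p$ subgroup, and so it has order at most $\ell^b$. Hence Lemma~\ref{lem:exponent} applies to $M$ with $n=b$, and $\vp^bx_v=0$. Lemma~\ref{lem:commute} gives $\vp^bh=0$. The reverse inclusion follows from \eqref{eq:frob}.

Suppose that $a=a(G)\ge1$. Choose $s\in G$ of order $\ell^a$ and a subgroup $K$ normalized by $s$. Put $x=[sK]-[K]$. Then $\vp^ax=0$, so $x\in\ker\Tr$. On the other hand, $\varepsilon(\vp^{a-1}x)=-\mu(K)^{-1}\ne0$.
\end{proof}

The two bounds agree for unramified groups. We use a standard device for moving a finite subgroup into a hyperspecial one; cf.\ \cite{Ser}.

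\begin{proposition}\label{prop:unram}
Let $\G$ be unramified, with reductive model $\mathcal G$ over $\cO_F$. Then $a(G)=n(G)=b(G)$, and $\ell^{n(G)}$ is the largest order of an $\ell$-element of $\mathcal G(\FF_q)$.
\end{proposition}

\begin{proof}
The kernel of $\mathcal G(\cO_F)\to\mathcal G(\FF_q)$ is pro-$p$, so $\ell$-elements lift with the same order. It therefore suffices to show that if $s\in M$ has order $\ell^n>1$ in $Q_M$, then $\mathcal G(\FF_q)$ has an element of order $\ell^n$.

Write $s^{\ell^n}=y(\varpi)$ with $y\in X_*(A_M)$. Let $E=F(\varpi')$ with $\varpi'^{\ell^n}=\varpi$, and put $s'=s\,y(\varpi')^{-1}$. Then $s'^{\ell^n}=1$. If $s'^{\ell^{n-1}}=1$, then $y(\varpi'^{\ell^{n-1}})$ is $F$-rational. This forces $y\in\ell X_*(A_M)$ and $s^{\ell^{n-1}}\in Z_M$, which is false. So $s'\in\G(E)$ has order $\ell^n$.

Let $x_0$ be the point of the extended building attached to $\mathcal G$. The element $s'$ fixes the barycenter of a facet in the reduced building over $E$, and it acts trivially on the central factor. After conjugation, it therefore fixes a point of $x_0+X_*(S)\otimes\QQ$. Over a suitable totally ramified extension $E'/E$, this point is an $S(E')$-translate of $x_0$. Thus $s'$ is conjugate into $\mathcal G(\cO_{E'})$. The residue field of $E'$ is still $\FF_q$, and reduction preserves the order of $s'$.
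\end{proof}

\section{Injectivity of the trace map}

\begin{theorem}\label{thm:banal}
The map $\Tr^G$ is injective if and only if $\ell$ is banal for $G$.
\end{theorem}

The ``only if'' direction follows from Theorem~\ref{thm:kernel}. For the rest of this section, $\ell$ is banal for $G$, and hence for its Levi subgroups. A special parahoric subgroup contains a subgroup that maps onto $W_0$, so $\ell\nmid|W_0|$.

\subsection{Components of order prime to $\ell$}

\begin{lemma}\label{lem:degree}
If $v\in\Lambda_G$ has order prime to $\ell$ in $\Lambda_G/\lambda_G(Z_G)$, then the trace map is injective on $\bar H(G;v)$.
\end{lemma}

\begin{proof}
Choose $m$ prime to $\ell$ and $z\in Z_G$ with $\lambda_G(z)=mv$. For $g\in G(v)$, the element $g^mz^{-1}$ is compact. By banality, its order modulo any $K$ normalized by $g$ is prime to $\ell$. Apply Lemma~\ref{lem:exponent} with $n=0$.
\end{proof}

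A \emph{cuspidal pair} $(L,\rho)$ consists of a Levi subgroup $L$ and an irreducible summand $\rho$ of the restriction to $L^0$ of an irreducible cuspidal representation of $L$. Such a restriction is semisimple of finite length, since $L^0Z(L)$ has finite index in $L$. The representation $\rho$ is admissible and has compactly supported matrix coefficients \cite[II.2.7]{Vig96}.

Projectivity of cuspidal representations in banal characteristic goes back to Vign\'eras; see \cite[\S4]{DHKM2}. The form that we need follows quickly from Lemma~\ref{lem:degree}.

\begin{lemma}\label{lem:proj}
For every cuspidal pair $(L,\rho)$, the representation $\rho$ of $L^0$ is projective.
\end{lemma}

\begin{proof}
Choose $u\in\rho$ and $u^\vee\in\rho^\vee$ with $\langle u^\vee,u\rangle=1$, and let $K\subset L^0$ fix $u^\vee$. Define an $L^0$-map
\[
 \iota:\rho\to H(L^0)e_K,\qquad \iota(w)(g)=\langle u^\vee,\rho(g^{-1})w\rangle.
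\]
By Schur's lemma, the endomorphism $w\mapsto\rho(\iota(w))u$ of $\rho$ is a scalar $c$. If $c\ne0$, then $\rho$ is a summand of the projective module $H(L^0)e_K$.

Suppose that $c=0$, and put $f=\iota(u)\in H(L)$. Then $f*f=\iota(\rho(f)u)=0$, so $\bar f\in\ker\Tr^L$. Its component in $\bar H(L;0)$ has trace zero by Lemma~\ref{lem:separate}, and hence vanishes by Lemma~\ref{lem:degree}. The form $\varepsilon$ vanishes on the other Newton components. So $f(1)=0$, whereas $f(1)=\langle u^\vee,u\rangle=1$.
\end{proof}

\subsection{Central units}
We use Bernstein's projective generators. They are studied for banal primes in \cite[\S4]{DHKM2}, together with the Bernstein center. What we need in addition is control of their gradings at $\ell$. A \emph{graded representation} is a graded module over the $\Lambda_G$-graded algebra $H$.

\begin{proposition}\label{prop:units}
There is a family of finitely generated graded projective representations $\Pi_\fs$ with the following properties.
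\begin{enumerate}
\item They generate the category of smooth representations, and $\Hom_G(\Pi_{\fs'},\Pi_\fs)=0$ for $\fs'\ne\fs$.
\item The degrees occurring in $B_\fs=\End_G(\Pi_\fs)$ lie in a subgroup $\Lambda_\fs\subset\Lambda_G$.
\item There is an integer $m=m_\fs$ prime to $\ell$ such that, for every $\tau\in\Lambda_\fs$, the algebra $B_\fs$ has a homogeneous central unit of degree $m\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fs$ run over the $G$-conjugacy classes of cuspidal pairs. Choose $(L,\rho)\in\fs$ with $L$ standard, and put
\[
 \Sigma=\operatorname{c-Ind}_{L^0}^L\rho=\bigoplus_{l\in L/L^0}l\otimes\rho,\qquad
 \Pi_\fs=\bigoplus_Pi_P\Sigma,
\]
where $P$ runs over all parabolic subgroups with Levi factor $L$. Give $l\otimes\rho$ the degree $\lambda_G(l)$. A function $f\in i_P\Sigma$ has degree $\tau$ if $f(g)$ has degree $\tau+\lambda_G(g)$ for all $g$.

The proper Jacquet modules of $\Sigma$ vanish, and $\Sigma$ is finitely generated and projective by Lemma~\ref{lem:proj}. By Theorem~\ref{thm:dhkm}, $\Pi_\fs$ is also finitely generated and projective.

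Let $\pi$ be irreducible, and choose $P$ minimal with $r_{\bar P}\pi\ne0$. This Jacquet module has an irreducible cuspidal quotient. So it receives a nonzero map from some $\Sigma$, and $\Hom_G(i_P\Sigma,\pi)\ne0$. Hence the $\Pi_\fs$ generate.

Let $\Sigma'$ be attached to a pair $(L',\rho')$. For parabolic subgroups $P'$ and $P$ with Levi factors $L'$ and $L$, put
\[
 Y=\Hom_G(i_{P'}\Sigma',i_P\Sigma)=\Hom_L(r_Pi_{P'}\Sigma',\Sigma).
\]
The geometric lemma filters $r_Pi_{P'}\Sigma'$ by graded subrepresentations, functorially in $\Sigma'$. The pieces involving a proper Jacquet module of $\Sigma'$ vanish. The properly induced pieces have no nonzero map to $\Sigma$, by second adjointness. The remaining pieces are the conjugates $\dot w\Sigma'$ with $\dot wL'\dot w^{-1}=L$, one for each coset $L\dot w$. We choose $\dot w$ in a special parahoric subgroup, so that no shift of degree occurs. Thus $Y$ has a filtration whose pieces embed in the spaces
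\begin{equation}\label{eq:pieces}
 \Hom_L(\dot w\Sigma',\Sigma)=\bigoplus_{l\in L/L^0}\Hom_{L^0}(\dot w\rho',l\otimes\rho).
\end{equation}
These vanish unless the two pairs are conjugate, which proves (1).

Now take $(L',\rho')=(L,\rho)$. Let $G_\rho\subset N_G(L)$ be the stabilizer of the isomorphism class of $\rho$, and put
\[
 L_\rho=G_\rho\cap L,\qquad W_\rho=G_\rho/L_\rho,\qquad \Lambda_\fs=\lambda_G(G_\rho).
\]
The summand of \eqref{eq:pieces} indexed by $l$ has degree $\lambda_G(l)$, and it is nonzero only if $l^{-1}\dot w\in G_\rho$. Since $\lambda_G(\dot w)=0$, this proves (2). It also shows that only $w\in W_\rho\subset N_G(L)/L$ contribute.

By \eqref{eq:pieces} with $\dot w=1$, the algebra $\End_L(\Sigma)$ is a twisted group algebra of the lattice $L_\rho/L^0$. In particular it is a domain. It has a basis of units $t_l$ of degree $\lambda_G(l)$. The commutator of $t_l$ and $t_{l'}$ is a scalar, bimultiplicative in $l$ and $l'$, and trivial for $l$ in the finite-index image of $Z(L)$. These scalars therefore lie in a finite subgroup of $k^\times$. Its order $m_0$ is \emph{prime to $\ell$}, because $k$ has characteristic $\ell$. So $t_l$ lies in the center $C$ of $\End_L(\Sigma)$ whenever $l$ is an $m_0$-th power in $L_\rho/L^0$.

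For $w\in W_\rho$, any isomorphism $\dot w\Sigma\cong\Sigma$ induces the same automorphism of $C$. This defines an action of $W_\rho$ on $C$ with $w(t_l)\in k^\times t_{w(l)}$. The action is faithful, since $N_G(L)/L$ acts faithfully on $V_{L,c}$. For $g\in G_\rho$, put
\[
 l=g^{m_0|W_\rho|},\qquad z=\prod_{w\in W_\rho}w(t_l)\in C.
\]
Then $z$ is a $W_\rho$-invariant unit of degree $m\lambda_G(g)$, where $m=m_0|W_\rho|^2$. This $m$ is prime to $\ell$, since $|W_\rho|$ divides $|W_0|$.

It remains to prove that $\bigoplus_Pi_P(z)$ is central in $B_\fs$. The ring $C$ acts on $Y$ by precomposition and by postcomposition, and both actions preserve the filtration. On the piece indexed by $w$, postcomposition is torsion-free, and precomposition with $c$ equals postcomposition with $w(c)$. So $Y$ embeds in its localization $Y\otimes_C\Frac(C)$, taken with respect to postcomposition. Precomposition acts on the pieces of this vector space through the pairwise distinct characters $c\mapsto w(c)$. The vector space is therefore the direct sum of the corresponding eigenspaces. On each of them, $z$ acts by $w(z)=z$. Thus the two actions of $z$ on $Y$ agree, which proves (3).
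\end{proof}

\subsection{Proof of Theorem~\ref{thm:banal}}
We use induction on the semisimple rank. By Lemma~\ref{lem:separate} and the inductive hypothesis,
\begin{equation}\label{eq:rigid}
 \ker\Tr^G\subset\bigoplus_{v\text{ central}}\bar H(G;v).
\end{equation}

By Proposition~\ref{prop:units}(1) and Morita invariance, the Hattori--Stallings trace gives an isomorphism $\bigoplus_\fs\bar B_\fs\cong\bar H$. It preserves degrees, because $\Pi_\fs$ is a graded summand of a finite sum of shifts of modules $He_K$. For irreducible $\pi$, the space $\Hom_G(\Pi_\fs,\pi)$ is nonzero for exactly one $\fs$. It is then a finite-dimensional simple $B_\fs$-module, and traces on $\pi$ are computed on it. Hence $\ker\Tr$ is the direct sum of its intersections with the $\bar B_\fs$. Each intersection is graded and stable under the center of $B_\fs$.

Suppose that $x\in\ker\Tr\cap\bar B_\fs$ is nonzero and homogeneous of degree $\tau$. Then $\tau\in\Lambda_\fs$, so $B_\fs$ has a central unit $z$ of degree $m\tau$ with $\ell\nmid m$. Choose $j\ge0$ such that $1+jm$ is divisible by the $\ell$-part of $[\Lambda_G:\lambda_G(Z_G)]$. Then $z^jx$ is a nonzero element of $\ker\Tr$ of degree $v=(1+jm)\tau$. By \eqref{eq:rigid}, it lies in $\bar H(G;v)$. But $v$ has order prime to $\ell$ modulo $\lambda_G(Z_G)$, contrary to Lemma~\ref{lem:degree}.\qed

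\section{The image of the trace map}\label{sec:image}

\subsection{Regular forms}

\begin{definition}\label{def:regular}
Let $A$ be of finite type. A \emph{family} of $A$-modules over a smooth affine variety $\Spec R$ is an $A\otimes R$-module $\mathcal V$ which is finitely generated and projective over $R$. A form $\Theta\in\cR_k(A)^*$ is \emph{regular} if $s\mapsto\Theta(\mathcal V_s)$ belongs to $R$ for every such family.

A form $\Theta\in\cR_k(G)^*$ is \emph{regular of level $K$} if $\Theta(\pi)=\Theta_K(\pi^K)$ for a regular form $\Theta_K$ on $H(G,K)$. It is \emph{regular} if this holds for some $K$.
\end{definition}

Traces are regular. A regular form of level $K$ is regular of every smaller level, since applying $e_K$ takes families to families. So the regular forms make up a vector space, stable under $\Theta\mapsto\Theta^{[n]}$.

\begin{lemma}\label{lem:prime}
Let $A$ be a prime algebra of finite type, with center $C$, and let $\tilde C$ be the normalization of $C$. There is a nonzero $c\in C$ such that $A[1/c]$ is an Azumaya algebra over $C[1/c]=\tilde C[1/c]$, and such that the following hold for every regular form $\Theta$.
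\begin{enumerate}
\item There is $g\in\tilde C$ whose value at each closed point of $\Spec C[1/c]$ is the value of $\Theta$ on the corresponding simple module.
\item If $\Theta$ vanishes on all $A/cA$-modules, then a power of $g$ lies in $c\tilde C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $A\otimes_C\Frac(C)$ is central simple, say of degree $d$, and $A$ is Azumaya over a dense open subset of $\Spec C$ \cite[\S\S13.6--13.7]{MR}. Choose a finite Galois splitting field $E$, and let $R$ be the integral closure of $C$ in $E$. Choose a finitely generated $A\otimes_CR$-submodule $\mathcal V$ that spans the simple module $E^d$ over $E$.

Let $U\subset\Spec R$ be the open set on which $R$ is smooth and $\mathcal V$ is locally free. Its complement has codimension at least two, since $R$ is normal and $\mathcal V$ is torsion-free. Choose $c$ so that $A[1/c]$ is Azumaya, $C[1/c]$ is normal, and $\Spec R[1/c]\subset U$.

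The function $s\mapsto\Theta(\mathcal V_s)$ is regular on $U$, so it extends to some $g\in R$. If $c(s)\ne0$, then $\mathcal V_s$ is a $d$-dimensional module over a fiber $M_d(k)$ of $A$. It is therefore the simple module at the image of $s$ in $\Spec C$. So $g$ is Galois invariant and lies in $\tilde C$. This proves (1).

In case (2), $g$ vanishes at the points of $U$ where $c$ does. These points are dense in the zero set of $c$, which has pure codimension one. Hence a power of $g$ lies in $cR\cap\tilde C=c\tilde C$.
\end{proof}

\begin{theorem}\label{thm:alg-image}
If $A$ is of finite type and $\Theta$ is regular, then $\Theta^{[n]}$ is a trace for some $n$.
\end{theorem}

\begin{proof}
By noetherian induction, we may assume the theorem for all proper quotients of $A$. We are free to replace $\Theta$ by some $\Theta^{[n]}$ and to subtract a trace. So for any one nonzero two-sided ideal $I$, we can arrange that $\Theta$ vanishes on all $A/I$-modules.

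Suppose first that $IJ=0$ for nonzero ideals $I$ and $J$. Then every simple module is killed by $I$ or by $J$. Arrange that $\Theta$ vanishes on $A/I$-modules. By induction, there are $n$ and $x\in\bar A$ with $\Theta^{[n]}=\Tr(x)$ on $A/J$-modules. The class $x$ has trace zero on $A/(I+J)$-modules. By Theorem~\ref{thm:alg-kernel}, we can write $\vp^rx=\bar y+\bar y'$ for some $r$, with $y\in I$ and $y'\in J$. Then $\Theta^{[n+r]}$ and $\Tr(\bar y)$ agree on $A/J$-modules, and both vanish on $A/I$-modules. So they are equal.

Otherwise $A$ is prime (or zero). Take $c$ as in Lemma~\ref{lem:prime}, arrange that $\Theta$ vanishes on $A/cA$-modules, and let $g$ be the function given by the lemma. The reduced trace of an Azumaya algebra is surjective. Since $\tilde C$ is finite over $C$, it follows that $\Trd(A)\supset c^j\tilde C$ for some $j$. For large $n$ we have $g^{\ell^n}\in c^{j+1}\tilde C$, so $g^{\ell^n}=\Trd(ca)$ for some $a\in A$. Then $\Theta^{[n]}$ and $\Tr(\overline{ca})$ agree on the simple modules where $c$ is invertible. Both vanish on the other simple modules.
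\end{proof}

\subsection{The trace Paley--Wiener theorem}

\begin{theorem}\label{thm:image}
Let $\Theta\in\cR_k(G)^*$ be regular. Then $\Theta^{[n]}$ is a trace for some $n$. If $\ell\nmid|W_0|$, then $\Theta$ is a trace.
\end{theorem}

The first assertion is Theorem~\ref{thm:alg-image} for $H(G,K)$. For the second we need two lemmas. A form has \emph{degree $v\in\Lambda_G$} if $\Theta(\pi\otimes\chi)=\chi(v)\Theta(\pi)$ for all $\pi$ and all $\chi\in\Psi(G)$.

\begin{lemma}\label{lem:regular-ops}
Let $\Theta$ be regular of level $K$. Then $\Theta\circ i_M$ is regular for every standard Levi subgroup $M$. Moreover, $\Theta$ is a finite sum of regular forms of level $K$ and distinct degrees.
\end{lemma}

\begin{proof}
For $y\in P\backslash G/K$, let $K_y$ be the image of $P\cap yKy^{-1}$ in $M$. Then $(i_P\sigma)^K=\bigoplus_y\sigma^{K_y}$. Choose $K'\subset M$ contained in every $K_y$. The functor
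\[
 W\longmapsto\Bigl(i_P\bigl(H(M)e_{K'}\otimes_{H(M,K')}W\bigr)\Bigr)^K\cong\bigoplus_ye_{K_y}W
\]
from $H(M,K')$-modules to $H(G,K)$-modules is exact. It takes families to families, compatibly with fibers, and it sends $\sigma^{K'}$ to $(i_P\sigma)^K$. This proves the first assertion.

If $\mathcal V$ is a family over $\Spec R$, its unramified twists form a family over $\Spec R\times\Psi(G)$. So $\Theta(\pi\otimes\chi)=\sum_v\chi(v)\Theta_v(\pi)$, with $\Theta_v$ regular of level $K$ and degree $v$. Only finitely many $\Theta_v$ are nonzero, because some $\Theta^{[n]}$ is a trace.
\end{proof}

The next lemma is the step that fails for good forms.

\begin{lemma}\label{lem:interpolate}
Let $\Theta$ be regular of level $K$ and degree $v$. On any finite set of irreducible representations, $\Theta$ agrees with the trace of an element of $H(G,K)$ of degree $v$.
\end{lemma}

\begin{proof}
Put $A=H(G,K)$, and write $t^u$, $u\in\Lambda_G$, for the standard basis of $k[\Lambda_G]$. For a simple $A$-module $W$, let $A_W$ be the image of the graded homomorphism $A\to\End(W)\otimes k[\Lambda_G]$ given by the unramified twists of $W$. It spans the full matrix algebra over $\Frac k[\Lambda_G]$, so it is prime.

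The center $C$ of $A_W$ is a graded subalgebra of $k[\Lambda_G]$, and it contains $t^u$ for $u\in\lambda_G(Z_G)$. So $C=k[\Lambda']$ for a subgroup $\Lambda'$ of finite index. The group $\Psi(G)$ acts on $A_W$, and it acts transitively on the closed points of $\Spec C$. Hence $A_W$ is Azumaya everywhere, and its simple modules are the twists of $W$.

By Lemma~\ref{lem:prime}(1), the function $\chi\mapsto\chi(v)\Theta_K(W)$ agrees on a dense open subset of $\Psi(G)$ with an element of $C$. Thus $\Theta_K(W)t^v\in C$. This element is a reduced trace, so $\Theta_K$ agrees with a trace on all twists of $W$.

For modules $W$ in distinct $\Psi(G)$-orbits, the algebras $A_W$ have no simple module in common. The kernels of the maps $A\to A_W$ are then pairwise comaximal. By the Chinese remainder theorem, one element of $A$ serves for finitely many orbits. Its component of degree $v$ has the required property.
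\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image} when $\ell\nmid|W_0|$]
We use the combinatorial operator of \cite[\S5]{BDK}, in the modular form used in \cite{CH}. When $|W_0|\in k^\times$, there are constants $c_M\in k$ such that
\[
 \cA=1+\sum_{M\ne G}c_M\,i_Mr_M
\]
annihilates the image of $i_M$ in $\cR_k(G)$ for every proper $M$.

We argue by induction on the semisimple rank. For $M\ne G$, the form $\Theta\circ i_M$ is a trace, by Lemma~\ref{lem:regular-ops} and induction. By \eqref{eq:adj}, $\Theta-\Theta\circ\cA$ is then a trace. So we may replace $\Theta$ by $\Theta\circ\cA$ and assume that it vanishes on properly induced representations. By Lemma~\ref{lem:regular-ops}, we may also assume that it has level $K$ and degree $v$. Note that now $\Theta\circ\cA=\Theta$. Put
\[
 \mathcal E=\{\Tr(h)\circ\cA:\ h\in H(G,K)\text{ of degree }v\}.
\]

By \eqref{eq:adj}, the elements of $\mathcal E$ are the traces of the classes $\bar h+\sum_Mc_M\bar i_M\bar r_M\bar h$. These classes come from endomorphisms of finitely many fixed finitely generated projective representations. So they lie in a single $\bar H_n$. The elements of $\mathcal E$ have degree $v$ and vanish on properly induced representations. By Lemma~\ref{lem:separate} and Theorem~\ref{thm:newton}(1),
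\[
 \mathcal E\subset\Tr\bigl(\bar H_n\cap\bar H(G;v)\bigr).
\]
Thus $\mathcal E$ is a finite-dimensional space of traces.

Suppose that $\xi\in\cR_k(G)$ is annihilated by $\mathcal E$. Apply Lemma~\ref{lem:interpolate} to the irreducible constituents of $\cA\xi$. We obtain $h$ of degree $v$ with
\[
 \Theta(\xi)=\Theta(\cA\xi)=\Tr(h,\cA\xi)=0.
\]
Since $\mathcal E$ is finite-dimensional, it follows that $\Theta\in\mathcal E$.
\end{proof}

\begin{corollary}
If $\ell$ is banal for $G$, the trace map is an isomorphism from $\bar H$ onto the space of regular forms.
\end{corollary}

\begin{proof}
We have $\ell\nmid|W_0|$, so Theorems~\ref{thm:banal} and~\ref{thm:image} apply.
\end{proof}

On the compact part of the cocenter, there is an exact duality for every $\ell$. By \cite[Theorem~2.11]{He}, the compact $\ell$-regular cocenter $\bar H^{c,\ell'}$ is the span of the classes of idempotents, and it is a complement to the kernel of the trace map in $\bar H(G;0)$. Call a regular form \emph{locally constant} if $\Theta_K$ is constant on every family with connected base.

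\begin{corollary}
For every $\ell\ne p$, the trace map is an isomorphism from $\bar H^{c,\ell'}$ onto the space of locally constant forms.
\end{corollary}

\begin{proof}
The trace of an idempotent is its rank, which is locally constant. Conversely, let $\Theta$ be locally constant, and write $\Theta^{[n]}=\Tr(h)$. The functions $\chi\mapsto\Tr(h,i_M(\sigma\otimes\chi))$ are constant for all $M$, including $M=G$. By Lemma~\ref{lem:separate}, we may take $h\in\bar H(G;0)$, and hence $h\in\bar H^{c,\ell'}$. The map $\vp$ is bijective on the latter space. Writing $h=\vp^nh_0$ with $h_0\in\bar H^{c,\ell'}$, we get $\Theta=\Tr(h_0)$.
\end{proof}

\section{Examples}

\subsection{Inner forms of general linear groups}

\begin{proposition}\label{prop:inner}
Let $D$ be a central division algebra over $F$ of degree $d$, and let $G=\GL_m(D)$. Then $n(G)=a(G)$.
\end{proposition}

\begin{proof}
For banal $\ell$ this is Theorem~\ref{thm:banal}. Otherwise we show that $b(G)\le a(G)$. Let $e$ be the order of $q^d$ modulo $\ell$. Then $e<\ell$, and $e\le m$ because $\ell$ is not banal. The unramified extension of degree $rd$ embeds in $M_r(D)$. Hence
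\begin{equation}\label{eq:unr}
 \ell^n\mid q^{rd}-1\ \text{ for some }1\le r\le m\quad\Longrightarrow\quad n\le a(G).
\end{equation}

Each $Q_M$ is a product of groups $\GL_{m'}(D)/\varpi^\ZZ$ with $m'\le m$. Let $s\in\GL_{m'}(D)$ have order $\ell^n$ modulo $\varpi^\ZZ$. The algebra $F[s]$ is a product of fields $E_i$. Each $E_i$ embeds in some $M_{r_i}(D)$ with $r_i\le m$, so $[E_i:F]$ divides $r_id$. The element $s$ has the same valuation $v\in\QQ$ in each $E_i$. Let $\ell^j$ be the denominator of $v$. It divides the ramification index of each $E_i$, and $\zeta=s^{\ell^j}\varpi^{-\ell^jv}$ has order $\ell^{n-j}$.

Suppose that $n>j$. Choose $E_i$ in which $\zeta$ has order $\ell^{n-j}$, and let $f$ be its residue degree. Then $\ell^{n-j}$ divides $q^f-1$. So $\ell^n$ divides $q^{f\ell^j}-1$, which divides $q^{r_id}-1$, and \eqref{eq:unr} applies.

Suppose that $n=j$, so that $\ell^n\mid r_id$. Let $\ell^\beta$ be the $\ell$-part of $d$. Then $\ell^{\beta+1}$ divides $q^{ed}-1$. If $n\le\beta+1$, apply \eqref{eq:unr} with $r=e$. Otherwise apply it with $r=e\ell^{n-\beta-1}$, which satisfies $r<\ell^{n-\beta}\le r_i\le m$.
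\end{proof}

\subsection{A good form which is not a trace}\label{ss:division}
Let $D$ have degree $\ell$, with uniformizer $\varpi_D$, and suppose that $\ell\nmid q-1$. Put $G=D^\times$. Then $W_0$ is trivial, and $\ell$ is banal because $q^\ell-1\equiv q-1\pmod\ell$. Here $n(G)=a(G)=0$, whereas $b(G)=1$.

Let $\theta:\FF_{q^\ell}^\times\to k^\times$ be a faithful character, inflated to $\cO_D^\times$. For $c\in k^\times$, extend it to $F^\times\cO_D^\times$ by $\varpi\mapsto c$, and let $\pi_c$ be the induced representation of $G$. The $\pi_c$ are irreducible and pairwise nonisomorphic, and $\pi_c\otimes\chi\cong\pi_{c\chi(\varpi_D)^\ell}$.

Put $\Theta(\pi_c)=c^{1/\ell}$, and let $\Theta$ vanish on the other irreducible representations. This form has finite level, and
\[
 \Theta(\pi_c\otimes\chi)=c^{1/\ell}\chi(\varpi_D)
\]
is a regular function of $\chi\in\Psi(G)$. As $G$ has no proper parabolic subgroups, $\Theta$ is good in the sense of \cite[Definition~1.2]{He}. But the $\pi_c$ form a family over $\Spec k[c^{\pm1}]$, so the trace of any $h\in H$ on $\pi_c$ is a Laurent polynomial in $c$. Hence $\Theta$ is not a trace. The reason is that the map $\chi\mapsto\chi(\varpi_D)^\ell$ is inseparable.

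\subsection{A regular form which is not a trace}\label{ss:D9}
Let $\ell=2$. Let $W_0$ be the Weyl group of type $D_9$, acting by signed permutations of the coordinates of $x$ on the lattice
\[
 X=\{(x;c)\in\QQ^9\times\ZZ:\ x_i-c/2\in\ZZ\text{ for all }i\}.
\]
The affine Hecke algebra with parameter $1$ is the group algebra of $\tilde W=X\rtimes W_0$. Let $z=(0;2)$, a central element, and let $u\in W_0$ be a permutation of cycle type $(1,3,5)$. Define $\Theta$ by $\Theta^{[1]}=\Tr(\overline{uz})$.

Let $\Gamma\subset\tilde W$ be the centralizer of $u$. The fixed space of $u$ in $\QQ^9$ has a basis indexed by the three cycles. The linear parts of elements of $\Gamma$ act on this basis by signs. Since the cycles have odd length, the triples of signs that occur are exactly the four with product $1$.

\emph{The form $\Theta$ is not a trace.} Suppose that $\Theta=\Tr(y)$. By Theorem~\ref{thm:alg-kernel}, $\vp^{n+1}y$ is the class of $(uz)^{2^n}$ for large $n$. The conjugacy classes form a basis of the cocenter, so there is $g\in\tilde W$ with $g^{2^{n+1}}=(uz)^{2^n}$. Then $g\in\Gamma$, its last coordinate is $c=1$, and it has finite order as an affine transformation of $\QQ^9$. But one of its three signs is $+1$, and $g$ translates the corresponding coordinate by half an odd integer. This is a contradiction.

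\emph{The form $\Theta$ is regular.} Consider a family over an irreducible smooth base with function field $E$. By normality, it suffices to show that the trace of $uz$ on the generic fiber is a square in $E$. The eigenvalues of $u$ lie in $k$, its eigenspaces are $\Gamma$-stable, and sums of squares are squares. So it suffices to show that $\tr(z\mid U)$ is a square for every finite-dimensional simple $E[\Gamma]$-module $U$.

The image of $E[z]$ in $\End(U)$ is a field $E'$. With $m=\dim_{E'}U$, we have $\tr(z\mid U)=\tr_{E'/E}(mz)$. This vanishes for even $m$. Suppose that $m$ is odd. The translation $g=(\frac12,\dots,\frac12;1)$ lies in $\Gamma$, and the product of its conjugates by the four sign changes is $z^2$. Taking determinants over $E'$ gives $z^{2m}=\det(g)^4$, so $z^m=\det(g)^2$. Hence $z$ is a square in $E'$, and its trace is a square in $E$.

\end{document}
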